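\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A_{\mathrm f}}\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Zhat}{\hat{\ZZ}}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\Yt}{\widetilde Y}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Lie}{Lie}

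\title{Special points on subvarieties of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the dependence on $Z$ in the following theorem,
conjectured by Andr\'e and Oort. We use the terminology of \cite{EY}, except that
irreducible subvarieties of Hodge type are called \emph{special}.

\begin{theorem}[Andr\'e--Oort]\label{AO}
A closed subvariety $Z$ of a Shimura variety contains only finitely many maximal
special subvarieties.
\end{theorem}

Edixhoven and Yafaev \cite{EY} treated the case of curves and of special points with a
fixed $\QQ$-Hodge structure. Klingler, Ullmo and Yafaev \cite{KY,UY} extended their
method to the general case under the generalized Riemann hypothesis. Unconditional
proofs are due to Pila \cite{Pila} for products of modular curves, to Tsimerman
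\cite{Tsi} for Shimura varieties of abelian type, and to Pila, Shankar and Tsimerman
\cite{PST} in general.

All these proofs use that if $Z$ is defined over a number field $F$, then together
with a special point $x$ it contains all the conjugates of $x$ over $F$. Accordingly,
the bounds for the special points on $Z$ in \cite{Pila,Kuh,BMZ,Bin} grow with
$[F:\QQ]$. If $F$ contains the coordinates of $x$, there are no conjugates to work
with. One can certainly pass a curve of small degree through any given special point,
but the obvious ways of doing so produce equations of large height. This suggests the
following question.
\begin{quote}
Are the maximal special subvarieties of $Z$ bounded in terms of the degrees and the
heights of equations for $Z$, whatever the field generated by their coefficients?
\end{quote}
Theorem~\ref{AO} does not answer it, because there are infinitely many equations over
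$\Qbar$ of bounded degree and bounded height. We will show that the answer is yes, with
a bound whose dependence on the height is optimal.

Let $S$ be a Shimura variety over $\Qbar$, with a locally closed embedding in $\PP^r$.
For $x$ in $\PP^r(\Qbar)$ we write $\deg x=[\QQ(x):\QQ]$, and $h(x)$ for the absolute
logarithmic Weil height. The height $h(P)$ of a non-zero form $P$ is that of the
projective point given by its coefficients. For $H\geq1$, we say that $Z\subset S$ is
\emph{of type $(\delta,H)$} if it is the set of common zeros in $S$ of forms over
$\Qbar$ of degree at most $\delta$ and of height at most $H$. We need the following
statement.
\begin{quote}
(R) There is a real number $\beta<1$ such that no Dedekind zeta function has a zero of
real part greater than $\beta$.
\end{quote}
It is a consequence of the generalized Riemann hypothesis. It is also asserted
unconditionally by recent preprints: after the work \cite{OAI1} on Dirichlet
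$L$-functions, proofs for all number fields were given by Cureton and Thorner, with
$\beta=31/32$, and by Liu; see \cite{Liu} and the references there. We have not checked
those proofs, so we display (R) as a hypothesis. If one accepts them, everything below
is unconditional.

\begin{theorem}\label{main}
Assume {\rm (R)}. Let $S$ be of abelian type and let $\delta\geq1$. There is a real
number $c$ such that for every $H\geq1$ and every $Z\subset S$ of type $(\delta,H)$,
each maximal special subvariety $W$ of $Z$ contains a special point $x$ with
\[
\log\deg x\leq cH\quad\text{and}\quad h(x)\leq cH.
\]
Without {\rm (R)}, the same holds for those $W$ that contain a special point whose
Mumford--Tate group splits over a given number field $L_0$, with $c$ depending also on
$L_0$.
\end{theorem}

The last condition is satisfied by the special points of one Hecke orbit, and more
generally by the sets of special points considered in \cite{EY}. The bound $cH$ cannot
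be improved, as one sees by taking $Z=\{x\}$ and using Proposition~\ref{cm}.

Here is the simplest example. Let $j_1$ and $j_2$ be singular moduli, of discriminants
$D_1$ and $D_2$, with $a_1j_1+a_2j_2=a_3$, where the $a_i$ are algebraic numbers of any
degree, $a_1a_2\neq0$ and $(a_1:a_2:a_3)\neq(1:-1:0)$. Then $\log|D_1D_2|$ is at most
an absolute constant times $1+h(a_1:a_2:a_3)$.

In the following corollaries we assume (R) and $S$ is of abelian type. Without (R) they
remain true for special points that split over a given number field, and for the $W$
containing such a point.

\begin{corollary}\label{cor1}
For given $\delta$ and $H$, the maximal special subvarieties of all the subvarieties of
$S$ of type $(\delta,H)$ together form a finite set.
\end{corollary}

\begin{corollary}\label{cor2}
Let $V\subset S\times\PP^k$ be closed and irreducible. Suppose that it contains a
Zariski dense set of algebraic points $(x,t)$ with $x$ special and $h(t)$ bounded. Then
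$V$ is the product of a special subvariety of $S$ and a subvariety of $\PP^k$.
\end{corollary}

For example, $t$ may run through the preperiodic points of any endomorphism of $\PP^k$
of degree at least two. For a special point $x$ of the moduli space $\mathcal A_g$ of
principally polarized abelian varieties, let $D_x$ be the absolute value of the
discriminant of the centre of its endomorphism ring.

\begin{corollary}\label{cor3}
Let $g\geq2$ and let $f$ be a non-constant rational function on $\mathcal A_g$ over
$\Qbar$. There is $c>0$ such that $h(f(x))\geq c\log D_x$ for all special points $x$
outside a proper closed subset.
\end{corollary}

The earlier results of this kind that we know concern the case where $Z$ is a point or
$S$ is a curve. Colmez \cite{Col} bounded the height of a CM elliptic curve from below
by a multiple of the logarithm of its discriminant. Mocz \cite{Mocz} proved that there
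are only finitely many CM abelian varieties of given dimension and bounded Faltings
height, assuming the conjectures of Colmez and Artin. Buium and Poonen \cite{BP}
studied special points on a modular or Shimura curve whose images on an elliptic curve
are small. When $S$ is a curve, the functoriality of heights reduces our statements to
a lower bound for $h(x)$. In higher dimension it does not, because a point of large
height can lie on a hypersurface of small height. An effective form of the Zilber--Pink
conjecture has been announced in \cite{OAI2}; we have not seen that text and make no
use of it.

Our proof has three limitations. It uses Theorem~\ref{AO} for $\mathcal A_g$, so it
does not reprove that theorem. It gives no value for $c$. Finally, it uses abelian
varieties in Section~\ref{sspecial}, and so leaves out the Shimura varieties that are
not of abelian type.

\section{The strategy}\label{strategy}

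In this section we reduce to the Siegel case, and then describe the three ingredients
that are proved in Sections~\ref{shull}--\ref{sgon} and combined in
Section~\ref{sproof}.

Let $f\colon S'\to S$ be a morphism of quasi-projective varieties over $\Qbar$ with
given embeddings. On each of finitely many open sets that cover $S'$ it is given by
forms. Hence $\deg f(x)\ll\deg x$ and $h(f(x))\ll h(x)+1$, and the inverse image of a
set of type $(\delta,H)$ is of type $(\delta',c'H)$ with $\delta'$ and $c'$ depending
only on $f$ and $\delta$. If $f$ is a finite surjective morphism of connected Shimura
varieties, each maximal special subvariety of $Z$ is the image of one of $f^{-1}Z$. So
we may change the embedding, pass to a connected component, and pass to such a cover.

A component of a Shimura variety of abelian type has a cover that is a closed special
subvariety of a Siegel modular variety of sufficiently small level
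\cite[Prop.~1.15]{Del}. The condition on $L_0$ is preserved after enlarging $L_0$ by
the splitting field of the centre of the new group. Hence \emph{from now on}
$G=\GSp_{2g}$ with $g\geq2$, $X$ is the Siegel double space, $K\subset G(\Zhat)$ is an
open subgroup contained in the principal congruence subgroup of level $3$, and
$S=\Sh_K(G,X)$, with its canonical model over $\QQ$. We embed $S$ in $\PP^r_\QQ$ by a
power of the determinant of the Hodge bundle, so that its closure $\overline S$ is the
Baily--Borel compactification.

Suppose that we have a sequence of special points $x$, of degree about $e^\lambda$,
that satisfy equations $P(x)=0$ of degree $\delta$ and of height $o(\lambda)$. Let $t$
be the vector of coefficients of $P$. The conjugates of $x$ do not satisfy the same
equation, so we consider the conjugates of the pair $(x,t)$. Let $V$ be the smallest
variety over $\QQ$ of degree $e^{o(\lambda)}$ that contains $(x,t)$, and let $Y$ be its
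projection to $\overline S$. We call $V$ and $Y$ the \emph{hulls} of $(x,t)$ and of
$x$.

In Section~\ref{shull} we show that $Y$ is special near $x$. This is a quantitative
variant of the method of \cite{EY,KY}: at split primes the Galois action is given by
Hecke correspondences, and these then preserve $Y$.

In Section~\ref{sdet} we show that $t$, as a function on $V$, has degree negligible
compared with that of $x$. This is the main point, and it uses the inert primes. At
those primes all conjugates of $x$ reduce to superspecial points, of which there are
very few. If $t$ varied appreciably with $x$, a non-zero interpolation determinant
would be more divisible than its height permits. The technique is the determinant
method of Bombieri--Pila \cite{BoPi} and Heath-Brown \cite{HB}, applied at many primes
at once as by Salberger \cite{Sal}.

In Section~\ref{sgon} we show that a function of negligible degree on a special
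subvariety is constant. This follows from the uniform spectral gap, as in Abramovich's
bound for the gonality of modular curves \cite{Abr}. (That bound was used in \cite{BS}
to limit how small class invariants can be.) It follows that $P$ vanishes on the
component of $Y$ through $x$, which is a special subvariety much simpler than $x$. A
uniformity argument due to Scanlon \cite{Sca} then finishes the proof.

\section{Some preliminaries}

\subsection{Degrees and volumes}\label{sdeg}
The degree of a closed subset of a projective space is the sum of the degrees of its
geometric components. Products of projective spaces are embedded by the Segre map. Let
$W$ be reduced, of pure dimension $m\geq1$ and of degree $\Delta$, and let
$\chi_W(\kappa)$ be the dimension of the space of restrictions to $W$ of forms of
degree $\kappa$. Then
\begin{equation}\label{hilb}
\chi_W(1)\leq(m+1)\Delta,\qquad
\chi_W(\kappa)\geq\frac{\Delta\kappa^m}{2^m\,m!}\quad\text{for }\kappa\geq2\Delta.
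\end{equation}
Indeed, a component of degree $\Delta_i$ spans a projective space of dimension less
than $\Delta_i+m$. And a general projection maps $W$ onto a hypersurface of degree
$\Delta$ in $\PP^{m+1}$, whose Hilbert function is
$\sum_{0\leq i<\Delta}\binom{\kappa-i+m}{m}$. The cones over such projections also show
that the forms of degree $\Delta$ vanishing on $W$ generate its ideal at its generic
points.

Let $\omega$ be the Chern form of $\cO(1)$ on $S$ for the invariant metric. For a
closed irreducible $W\subset S_\CC$, the volume $\int_W\omega^{\dim W}$ is the degree
of the closure of $W$. Similarly, on any neat arithmetic quotient of a hermitian
symmetric domain, the volume of a closed irreducible subvariety for the Chern form of
the canonical bundle is a positive integer. Both facts follow from
\cite[Thms.~1.4 and~3.1]{Mum}.

\subsection{Special points}\label{sspecial}
For a special point $x$ of $S$, let $A_x$ be its abelian variety, $R_x$ the centre of
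$\End(A_x)$, $D_x=|\disc R_x|$, and $\lambda(x)=\log(2\deg x)$. Let $L_x$ be the
splitting field of the Mumford--Tate torus of $x$. It is the normal closure of
$R_x\otimes\QQ$. So it is a Galois CM field of bounded degree, unramified outside
$D_x$, with $\log|\disc L_x|\ll\log D_x$.

A set of special points is \emph{admissible} if (R) holds, or if only finitely many
fields $L_x$ occur in it. Implied constants may depend on $S$, on $\delta$ and on the
admissible set. We fix an integer $N$ such that $K$ contains the principal congruence
subgroup of level $N$; it is enlarged once, in the proof of Proposition~\ref{ss}. A
prime not dividing $ND_x$ is called \emph{split for $x$} if its Frobenius in
$\Gal(L_x/\QQ)$ is trivial, and \emph{inert for $x$} if that Frobenius is the complex
conjugation.

\begin{proposition}\label{cm}
Let $x$ range over an admissible set, and write $\lambda=\lambda(x)$. Then
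$h(x)\ll\log D_x\ll\lambda$. Moreover there is $c_1>0$ such that for every $\eta>0$,
as soon as $\lambda$ is large enough:
\begin{enumerate}
\item at least $e^{\eta\lambda/2}$ primes $q\leq e^{\eta\lambda}$ are split for $x$;
\item the sum of $(\log p)/p$ over the primes $p\leq e^{\eta\lambda}$ that are inert
for $x$ is at least $c_1\eta\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tsimerman's theorem \cite{Tsi} says that $D_x\ll(\deg x)^b$ with $b$ depending only on
$g$. So $\log D_x\ll\lambda$.

The index of $R_x$ in its normalization is at most $D_x^{1/2}$. Hence there is an
isogeny of degree at most $D_x^g$ from $A_x$ to a product of abelian varieties with CM
by the maximal orders of subfields $E$ of $L_x$. We claim that the Faltings height of
such a factor is $O(\log|\disc E|)$. This is clear if there are finitely many $L_x$. In
general, let $\psi$ be the quadratic character of $E$ over its maximal real subfield.
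By the averaged Colmez formula \cite{AGHM,YZ} and the functional equation, the sum of
the Faltings heights over all CM types of $E$ is $O(|L'/L(1,\psi)|+\log|\disc E|)$.
Under (R), $L(s,\psi)$ has no zero within distance $1-\beta$ of $1$, so
$L'/L(1,\psi)\ll\log|\disc E|$ by \cite[Prop.~5.7]{IK}. As Faltings heights are bounded
below, the claim follows. The behaviour of the Faltings height under isogeny and its
comparison with $h$ \cite{Fal} now give $h(x)\ll\log D_x$.

Let $F$ be $L_x$ or its maximal real subfield. Under (R), the explicit formula
\cite[Thm.~7.1]{LO} shows that the sum of $\log p$ over the primes $p\leq y$ that split
completely in $F$ and do not divide $ND_x$ is
\[
y/[F:\QQ]+O(y^{\beta'}\lambda),
\]
for any fixed $\beta'$ with $\max(\beta,1/2)<\beta'<1$. So this sum is
$(1+o(1))y/[F:\QQ]$ as $\lambda\to\infty$, uniformly for $y\geq e^{\eta\lambda/2}$. If
there are finitely many $L_x$, the same follows from the prime ideal theorem. This
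gives (1). The inert primes are those that split completely in the real subfield and
not in $L_x$, so (2) follows by partial summation.
\end{proof}

\begin{proposition}\label{ss}
There are a constant $c_2$ and, for $p\nmid N$, finite sets
$\Sigma_p\subset\PP^r(\overline\FF_p)$ with the following properties.
\begin{enumerate}
\item If $p$ is inert for $x$, then $p$ is unramified in $\QQ(x)$, and $x$ reduces to a
point of $\Sigma_p$ at every place above $p$.
\item If $Y\subset\overline S$ is closed, defined over $\QQ$ and of pure dimension $m$,
then at most $(c_2p)^m\deg Y$ points of $\Sigma_p$ lie on the reduction of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the moduli scheme over $\ZZ[1/N]$ and $\mathcal E$ its Hodge
bundle. After enlarging $N$, the scheme $\mathcal S$ is embedded in
$\PP^r_{\ZZ[1/N]}$, and the fibres of its closure are normal, with boundary of
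codimension $g\geq2$. Let $\Sigma_p$ be the locus in $\mathcal S(\overline\FF_p)$ where
the Verschiebung $\mathrm V\colon\mathcal E\to\mathcal E^{(p)}$ vanishes. Its points
are products of supersingular elliptic curves \cite{Oort}, so it is finite.

Choose $b$ such that $\mathcal E(b)$ and $\mathcal E^\vee(b)$ are generated by global
sections, and such that on each fibre of the closure of $\mathcal S$ the sections of
$\cO(b')$ with $b'\geq b$ come from forms. For sections $u$ of $\mathcal E(b)$ and $v$
of $\mathcal E^\vee(b)$, the pairing $\langle\mathrm Vu,v^{(p)}\rangle$ is a section of
$\cO(b(p+1))$ on $\mathcal S_{\FF_p}$, and it extends over the boundary. So $\Sigma_p$
is cut out in $\mathcal S_{\FF_p}$ by forms of degree $b(p+1)$. B\'ezout's bound for
the isolated points of an intersection gives (2).

Let $p$ be inert for $x$. Then $R_x\otimes\ZZ_p$ is \'etale over $\ZZ_p$. The
reciprocity morphism sends the units of $L_x\otimes\QQ_p$ into
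$(R_x\otimes\ZZ_p)^*$, which preserves the $p$-adic Tate module. Hence $p$ is
unramified in $\QQ(x)$. At a place above $p$, $A_x$ has potentially good reduction. The
Dieudonn\'e module of the reduction is a sum $\mathbb D=\bigoplus_\tau\mathbb D_\tau$
over the characters $\tau$ of $R_x$, and $\mathrm V$ maps $\mathbb D_\tau$ to
$\mathbb D_{\bar\tau}$ because $p$ is inert. As $x$ is special, the Hodge subspace
$\mathrm V\mathbb D/p\mathbb D$ is the sum of the $\mathbb D_\tau/p\mathbb D_\tau$ with
$\tau$ in a CM type. For such a $\tau$ we get
$\mathrm V\mathbb D_\tau\subset\mathrm V\mathbb D\cap\mathbb D_{\bar\tau}
=p\mathbb D_{\bar\tau}$. So $\mathrm V$ kills the Hodge subspace, and the reduction is
in $\Sigma_p$.
\end{proof}

\subsection{Hulls}
Let real numbers $\lambda_n\to\infty$ be given. We call a sequence of real numbers
\emph{small} if it is at most $e^{o(\lambda_n)}$. Let $\xi_n$ be algebraic points of a
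fixed product of projective spaces over $\QQ$. A \emph{hull} of $(\xi_n)$ is a sequence
of closed subvarieties $V_n\ni\xi_n$, defined and irreducible over $\QQ$, of constant
dimension and of small degree, for which there is $\theta>0$ such that, for large $n$,
\begin{equation}\label{hull}
\parbox{0.8\textwidth}{every closed subset defined over $\QQ$, of degree at most
$e^{\theta\lambda_n}$, that contains $\xi_n$, contains $V_n$.}
\end{equation}
Two hulls agree for large $n$. The image of a hull under the projection to some of the
factors is a hull of the image of $(\xi_n)$, because the degrees of images and of
inverse images increase by at most a bounded factor. From now on we usually omit the
index $n$, and assertions are meant for all large $n$.

\begin{lemma}\label{hulllem}
\begin{enumerate}
\item Every sequence has a subsequence with a hull.
\item If $V$ is a hull of $\xi$, then $V$ is smooth at $\xi$.
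\item If moreover $h(\xi)$ is small, then the forms of a given small multidegree that
vanish on $V$ are spanned by forms over $\ZZ$ of small height.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose the subsequence and the irreducible $V\ni\xi$ of small degree so that
$\dim V$ is minimal. If no $\theta$ works, then along a further subsequence there are
closed sets $V'$ over $\QQ$ of small degree that contain $\xi$ and not $V$. A component
of $V\cap V'$ through $\xi$ has small degree by B\'ezout's theorem. This contradicts
minimality.

(2) By Section~\ref{sdeg}, some Jacobian minor of size $\operatorname{codim}V$, made
from equations for $V$ over $\QQ$ of degree $\deg V$, does not vanish on $V$. By
\eqref{hull} it does not vanish at $\xi$.

(3) By \eqref{hull}, the space in question is the kernel of the matrix whose rows are
the values of the monomials at the conjugates of $\xi$. The number of columns and the
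heights of the rows are small. Taking a maximal independent set of rows, we see that
the Pl\"ucker point of the kernel has small height. This point is rational, and
Cramer's rule gives a basis whose coefficients are, up to sign, among its coordinates
or zero.
\end{proof}

\section{Hulls of special points}\label{shull}

In this section and the next, $x=x_n$ is an admissible sequence of special points with
$\lambda=\lambda(x)\to\infty$, and $Y\subset\PP^r$ is a hull of $x$. We write
$m=\dim Y$ and $\Delta=\deg Y$. By \eqref{hull}, $Y$ lies in $\overline S$. As
$\Delta<\deg x$, we have $m\geq1$. By Lemma~\ref{hulllem}, exactly one geometric
component $Y^0$ of $Y\cap S$ passes through $x$. Our goal here is the following.

\begin{theorem}\label{thmA}
The subvariety $Y^0$ is special.
\end{theorem}

Write $x=[\tilde x,a_0]$ with $\tilde x\in X$ and $a_0\in G(\Zhat)$. Let
$\Yt\subset X$ be the irreducible analytic component through $\tilde x$ of the inverse
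image of $Y$ under $y\mapsto[y,a_0]$. Let $T$ be the Mumford--Tate group of $\tilde x$
and $\mu$ its Hodge cocharacter. For each prime $q$ that is split for $x$ we choose an
embedding of $L_x$ in $\QQ_q$ and put $t_q=\mu(q)\in T(\QQ_q)$.

\begin{lemma}\label{transl}
There is $\eta>0$ such that for all split $q\leq e^{\eta\lambda}$ the set
$[\Yt,t_qa_0]$ is a geometric component of $Y\cap S$.
\end{lemma}

\begin{proof}
By the reciprocity law, $[\tilde x,t_qa_0]$ is a conjugate of $x$. So it is a smooth
point of $Y$. The ring $R_x\otimes\ZZ_q$ is a product of copies of $\ZZ_q$, and $t_q$
is an element of it with coordinates $1$ and $q$. Hence $u=a_0^{-1}t_qa_0$ and
$qu^{-1}$ have integral entries at $q$, and $K'=K\cap uKu^{-1}$ has index at most
$q^{4g^2}$ in $K$.

Let $\pi_1,\pi_2\colon\Sh_{K'}(G,X)\to S$ be the natural map and right multiplication
by $u$. They are finite \'etale and defined over $\QQ$, they extend to finite maps of
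the Baily--Borel compactifications, and $\pi_1^*\cO(1)\cong\pi_2^*\cO(1)$. As $Y$ is
cut out by forms of degree $\Delta$, B\'ezout's theorem bounds the degree of
$\pi_1^{-1}Y\cap\pi_2^{-1}Y$ for this line bundle by $q^{4g^2}\Delta^{m+1}$. For
$\eta=\theta/8g^2$ this is at most $e^{\theta\lambda}$.

The intersection contains the point $x'=[\tilde x,a_0]$ of $\Sh_{K'}(G,X)$. Apply
\eqref{hull} to the image under $\pi_1$ of a $\QQ$-irreducible component through $x'$.
It shows that this component has dimension $m$. Both $\pi_i^{-1}Y$ are smooth of
dimension $m$ at $x'$, so they coincide near $x'$. By analytic continuation, $\Yt$ is
an irreducible component of the inverse image of $Y$ under $y\mapsto[y,t_qa_0]$.
\end{proof}

Let $M\supset T$ be the generic Mumford--Tate group on $\Yt$, and
$X_M=M(\RR)^+\tilde x$, so that $\Yt\subset X_M$. We have to show that $\Yt=X_M$. If
$a\in G(\Af)$ is such that $[\Yt,a]$ is a geometric component of $Y\cap S$, let $\Pi_a$
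be the stabilizer of $\Yt$ in $G(\QQ)\cap aKa^{-1}$. It is the monodromy group of the
smooth locus of that component, and it is neat. By the theorem of Deligne and Andr\'e
\cite{And}, $\Pi_a$ lies in $M^{\rm der}(\QQ)$. Since $Y^0$ has a smooth special point,
the same theorem says that $\Pi_{a_0}$ is Zariski dense in $M^{\rm der}$.

\begin{lemma}\label{split}
There is a unique decomposition $M^{\rm ad}=M_1\times M_2$ over $\QQ$, with
$X_M=X_1\times X_2$, such that $\Yt=X_1\times Y_2$ and the stabilizer of $Y_2$ in
$\Aut(X_2)$ is discrete.
\end{lemma}

\begin{proof}
We argue as in \cite[\S6]{EY}. The Lie algebra of the stabilizer of $\Yt$ in
$\Aut(X_M)$ is normalized by $\Pi_{a_0}$, so it is a sum of simple factors. Suppose
that it contains a factor belonging to the $\QQ$-simple factor $M'$ of $M^{\rm ad}$.
Let $J$ be the corresponding connected group, and $X'$ the factor of $X_M$ attached to
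$M'$. The inverse image of $Y$ in $X_M$ is closed, and stable under an arithmetic
subgroup $\Gamma'$ of $M'(\QQ)^+$. This is an irreducible lattice, so $\Gamma'J$ is
dense in $\Aut(X')^+$. Hence the inverse image of $Y$ contains $\Aut(X')^+\Yt$. This
set is a holomorphic image of the irreducible space $X'\times\Yt$ and contains $\Yt$,
so it equals $\Yt$. We let $M_1$ be the product of all such $M'$.
\end{proof}

Suppose that $M_2\neq1$. Let $\Theta$ be the group of $\QQ$-automorphisms of $M_2$ that
preserve $X_2$ and $Y_2$. It acts faithfully on $X_2$, because $M_2$ is the generic
Mumford--Tate group there. By Lemma~\ref{split} it acts properly discontinuously. Let
$\Pi_{a,2}$ be the image of $\Pi_a$ in $\Theta$, and $\Pi_{a,1}$ the kernel.

\begin{lemma}\label{index}
We have $[\Theta:\Pi_{a,2}]\ll\Delta$.
\end{lemma}

\begin{proof}
We measure volumes on $X_2$ with the Chern form of its canonical bundle. On each
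irreducible factor of $X_2$ this form is proportional to $\omega$, with a ratio taken
from a finite set that depends only on $S$. The group $\Pi_{a,2}$ is torsion free, so
it acts freely. The map $\Pi_a\backslash\Yt\to[\Yt,a]$ is generically injective, so
Fubini's theorem gives
\[
\vol(\Pi_{a,1}\backslash X_1)\cdot\vol(\Pi_{a,2}\backslash Y_2)\ll\Delta.
\]
The image of $X_1\times\{y\}$ in $S$ is a closed algebraic subvariety, so the first
factor is at least $1$ by Section~\ref{sdeg}. Hence
$\vol(\Pi_{a,2}\backslash Y_2)\ll\Delta$. In particular this volume is finite, and
therefore $\Pi_{a,2}$ has finite index in $\Theta$.

It follows that $\Theta$ preserves a lattice in $\Lie M_2$. Let $\Gamma_2$ be the group
of elements of $M_2(\QQ)^+$ that preserve this lattice and act trivially on it modulo
$3$. It is neat and arithmetic, and the index of $\Theta'=\Theta\cap\Gamma_2$ in
$\Theta$ is bounded in terms of $g$. As $\Theta'$ is the stabilizer of $Y_2$ in
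$\Gamma_2$, the space $\Theta'\backslash Y_2$ maps generically injectively onto its
image in $\Gamma_2\backslash X_2$. This image is a closed algebraic subvariety, because
$[X_1\times Y_2,a]$ is one. So $\vol(\Theta'\backslash Y_2)\geq1$ by
Section~\ref{sdeg}, and
\[
[\Theta':\Theta'\cap\Pi_{a,2}]\leq
\vol\bigl((\Theta'\cap\Pi_{a,2})\backslash Y_2\bigr)\ll\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We still suppose that $M_2\neq1$. As $Y$ has at most $\Delta$ geometric components,
Lemma~\ref{transl} and Proposition~\ref{cm} give a set $Q$ of at least
$e^{\eta\lambda/3}$ split primes $q$ for which the $[\Yt,t_qa_0]$ are all the same
component. Fix $q_0\in Q$ and put $a=t_{q_0}a_0$. For each $q\in Q$ there is
$\gamma_q\in G(\QQ)$ with $\gamma_q\Yt=\Yt$ and $\gamma_qa\in t_qa_0K$. It normalizes
$M$ and respects the decomposition of Lemma~\ref{split}, so it defines an element of
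$\Theta$.

View $\Lie M_2$ as an ideal of $\Lie M^{\rm der}\subset\End(\QQ^{2g})$. Let $\Lambda$
and $\Lambda_q$ be the lattices formed by its elements that preserve $\Zhat^{2g}$ and
$t_q\Zhat^{2g}$, respectively. They agree away from $q$. They differ at $q$, because
$\Lambda_q\otimes\ZZ_q=\Ad(t_q)(\Lambda\otimes\ZZ_q)$ and $\Ad(t_q)$ has the eigenvalue
$q$ on $\Lie M_2\otimes\QQ_q$. So the $\Lambda_q$ are pairwise distinct. Now $\gamma_q$
sends $\Lambda_{q_0}$ to $\Lambda_q$, whereas $\Pi_{a,2}$ fixes $\Lambda_{q_0}$.
Lemma~\ref{index} gives $|Q|\ll\Delta$. This is impossible, as $\Delta$ is small. Hence
$M_2=1$ and $\Yt=X_M$.
\end{proof}

\section{Coordinates of small height}\label{sdet}

We now show that a number of height $o(\lambda)$ can depend only very weakly on $x$. On
$\PP^r\times(\PP^1)^k$, let $\cL,\cM_1,\dots,\cM_k$ be the pullbacks of the hyperplane
classes of the factors, and put $\cM=\sum\cM_i$. Let $V$ be an irreducible closed
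subvariety of dimension $m+e$ whose image in $\PP^r$ has dimension $m\geq1$. We define
its \emph{slope} by
\[
s(V)=\frac{\cM^{e+1}\cL^{m-1}\cdot V}{\cM^{e}\cL^{m}\cdot V}.
\]
The denominator is the degree of the image times the degree of the generic fibre, so it
is positive.

\begin{theorem}\label{thmB}
Let $k$ be fixed, let $t=(t_1,\dots,t_k)$ be a sequence in $\Qbar{}^k$ with
$h(t_i)=o(\lambda)$ for all $i$, and let $V$ be a hull of $\xi=(x,t)$. Then $s(V)$
tends to $0$.
\end{theorem}

The image of $V$ in $\PP^r$ is $Y$. We suppose that $s(V)\gg1$ along a subsequence and
derive a contradiction. As $\cM_i^2=0$, there is, after passing to a further
subsequence, a set $I$ of $e+1$ indices with
\[
\prod_{i\in I}\cM_i\cdot\cL^{m-1}\cdot V\gg\cM^e\cL^m\cdot V>0.
\]
The projection of $V$ to $\PP^r\times(\PP^1)^I$ is then generically finite onto its
image. That image is a hull, and has slope $\gg1$ by the projection formula. So we may
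assume that $k=e+1$. Let $d$ be the degree of the generic fibre of $V\to Y$. Then $d$
is small, and
\begin{equation}\label{slope}
\cM^e\cL^m\cdot V=d\Delta,\qquad\cM^{e+1}\cL^{m-1}\cdot V\gg d\Delta.
\end{equation}
A \emph{form of degree $(b,a)$} will mean a multihomogeneous form of degree $b$ on
$\PP^r$ and of degree $a$ on each $\PP^1$.

\subsection{Equations}
We first construct an equation for $V$ whose degree in $t$ is $O(d)$. Let $d'=C_1d$,
with $C_1$ a positive integer, and let $b=2d'\deg V$. Apply the first inequality of
\eqref{hilb} to the embedding given by $b\cL+d'\cM$. It shows that the restrictions to
$V$ of the forms of degree $(b,d')$ span a space of dimension
\[
\ll(b\cL+d'\cM)^{m+e}\cdot V\ll d'^{\,e}b^md\Delta+d'^{\,e+1}b^{m-1}\deg V
\ll d'^{\,e}b^md\Delta.
\]
By the second inequality, their restrictions to $Y\times(\PP^1)^{e+1}$ span a space of
dimension $\gg d'^{\,e+1}b^m\Delta$. These implied constants do not depend on $C_1$. So
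for a suitable constant $C_1$ there is a form $\Phi$ of degree $(b,d')$ that vanishes
on $V$ and not on $Y\times(\PP^1)^{e+1}$. By Lemma~\ref{hulllem} we may take it with
coprime integer coefficients and of small height. View $\Phi$ as a form in $t$, and let
$\Phi_0$ be a coefficient that does not vanish on $Y$. By \eqref{hull}, $\Phi_0(x)\neq0$.

We may assume that the coordinate $X_0$ of $\PP^r$ does not vanish at $x$. By
Lemma~\ref{hulllem} and its proof, there are forms $f_1,\dots,f_{r-m}$ of degree
$\Delta$, with coprime integer coefficients and of small height, that vanish on $Y$,
and $r-m$ of the variables $X_1,\dots,X_r$ with respect to which their Jacobian
determinant $J$ is non-zero at $x$. Put $B=X_0J\Phi_0$.

Let $F$ be the normal closure of $\QQ(\xi)$. A conjugate $(x',t')$ of $\xi$ is called
\emph{regular} at a finite place $w$ of $F$ if $B$ does not vanish at the reduction of
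$x'$. For $p$ inert, let $\varepsilon_p$ be the proportion of the places above $p$ at
which $\xi$ is not regular. It is the same for all conjugates of $\xi$. Since
$B(x)\neq0$ and inert primes are unramified in $\QQ(x)$, the product formula gives
\[
\sum_{p\text{ inert}}\varepsilon_p\log p\leq(\deg B)\,h(x)+\log\|B\|,
\]
where $\|B\|$ is the sum of the absolute values of the coefficients. The right-hand
side is small. A set of primes with $\sum\log p\leq y$ satisfies
$\sum(\log p)/p\leq\log(y+2)+O(1)$. So the inert primes with $\varepsilon_p>1/4$
contribute $o(\lambda)$ to $\sum(\log p)/p$.

Let $\theta$ be as in \eqref{hull} for $V$, and put
$\kappa=\lfloor e^{\theta\lambda/2}\rfloor$. Let $\mathcal P$ be the set of inert
primes $p\leq\kappa$ with $\varepsilon_p\leq1/4$. Proposition~\ref{cm} gives
\begin{equation}\label{primes}
\sum_{p\in\mathcal P}\frac{\log p}{p}\gg\theta\lambda.
\end{equation}

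\subsection{The determinant}
Let $A$ be a positive integer, independent of $n$, to be chosen at the end. No implied
constant below depends on $A$, but ``large $n$'' may. Put $a=A\kappa$. Let $R$ be the
dimension of the space of restrictions to $V$ of forms of degree $(\kappa,a)$. By
\eqref{hilb} for the embedding given by $\cL+A\cM$, and by \eqref{slope},
\begin{equation}\label{rank}
R\gg A^{e+1}d\Delta\kappa^{m+e},\qquad\log R\ll\lambda.
\end{equation}
Choose $R$ monomials of degree $(\kappa,a)$ that are linearly independent on $V$. By
\eqref{hull}, their values at $\xi$ are linearly independent over $\QQ$. Hence there
are conjugates $\xi^{(1)},\dots,\xi^{(R)}$ of $\xi$ such that the matrix $\Xi$, whose
$i$-th column consists of the values of these monomials at $\xi^{(i)}$, is invertible.

For a place $w$ of $F$ above $p$, scale the coordinates of each $\xi^{(i)}$ on each
projective factor so that they are integral at $w$ and one of them is a unit. Let $v_w$
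be the valuation of the resulting determinant, normalized so that $p$ has valuation
$1$. Then $v_w\geq0$. Let $v_p$ be the average of the $v_w$ over the $w$ above $p$. The
product formula gives
\begin{equation}\label{upper}
\sum_pv_p\log p\leq R\Bigl(\kappa\,h(x)+A\kappa\sum_ih(t_i)+\log R\Bigr).
\end{equation}

\begin{lemma}\label{local}
There is $c_3>0$, independent of $A$ and $n$, such that $v_p\geq jR/8$ for all
$p\in\mathcal P$ and all positive integers $j\leq c_3A^{1/m}\kappa/p$.
\end{lemma}

\begin{proof}
On average over the places above $p$, at most $R/4$ of the $\xi^{(i)}$ are not regular.
So for at least half of these places $w$, at most $R/2$ of them are not regular. It
suffices to show that $v_w\geq jR/4$ for such a $w$. Let $O$ be the ring of Witt
vectors of $\overline\FF_p$, and let $O'$ be the ring of integers of a finite extension
of $O[1/p]$ that contains $F_w$.

We divide the regular $\xi^{(i)}=(x^{(i)},t^{(i)})$ into classes according to the
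reduction of $x^{(i)}$. By Proposition~\ref{ss} there are at most $(c_2p)^m\Delta$
classes, and the affine coordinates $X_l/X_0$ of the $x^{(i)}$ lie in $O$. Consider one
class, with reduction $\bar x$. As $J(\bar x)\neq0$, the implicit function theorem
applied to $f_1,\dots,f_{r-m}$ gives a vector $x(z)$ of power series in
$O[[z_1,\dots,z_m]]$ such that each $x^{(i)}$ of the class is $x(z^{(i)})$ for some
$z^{(i)}$ in $(pO)^m$.

Let $\mathcal R=O'[[z]]/(z)^j$. It is a local ring, free of rank at most $j^m$ over
$O'$. Let $\mathcal N$ be the $\mathcal R$-module of forms on $(\PP^1)^{e+1}$ of degree
$a$ on each factor, modulo the multiples of $\Phi(x(z),t)$. The form $\Phi(\bar x,t)$
over $\overline\FF_p$ is non-zero, because $\Phi_0(\bar x)\neq0$. By Nakayama's lemma,
$\mathcal N$ is generated over $\mathcal R$ by
\[
\rho=(a+1)^{e+1}-(a+1-d')^{e+1}\ll dA^e\kappa^e
\]
elements, and hence over $O'$ by $j^m\rho$ elements. Each of our monomials defines an
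element of $\mathcal N$. Evaluation at a point $\xi^{(i)}$ of the class is a well
defined $O'$-linear map $\mathcal N\to O'/p^jO'$. So the block of columns of $\Xi$ that
belongs to the class is congruent modulo $p^j$ to a matrix over $O'$ of rank at most
$j^m\rho$.

It follows that $\Xi$ is congruent modulo $p^j$ to a matrix of rank at most
$R/2+(c_2pj)^m\Delta\rho$. By \eqref{rank} this is at most $3R/4$ if $c_3$ is small
enough. Then at least $R/4$ elementary divisors of $\Xi$ are divisible by $p^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $A$ with $c_3A^{1/m}\geq1$. For $p\in\mathcal P$ we use Lemma~\ref{local} with
$j=\lfloor c_3A^{1/m}\kappa/p\rfloor\geq c_3A^{1/m}\kappa/2p$. We insert this in
\eqref{upper}, divide by $R\kappa$, and use \eqref{primes}. This gives
\[
A^{1/m}\theta\lambda\ll h(x)+A\sum_ih(t_i)+\frac{\log R}{\kappa}.
\]
By Proposition~\ref{cm} and the hypothesis on $t$, the right-hand side is
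$O(\lambda)+A\cdot o(\lambda)$. Letting $n$ tend to infinity, we find
$A^{1/m}\theta\ll1$. This is false for large $A$.
\end{proof}

\section{Functions on special subvarieties}\label{sgon}

This section is purely geometric, and all varieties in it are over $\CC$. We show that
an equation that moves slowly along a special subvariety vanishes on all of it. Let
$P_1,\dots,P_k$ be the monomials of degree $\delta$ on $\PP^r$, and for $t$ in
$\mathbb A^k$ put $P_t=\sum t_iP_i$.

\begin{theorem}\label{thmC}
There is $\varepsilon>0$, depending only on $S$ and $\delta$, with the following
property. Let $Y$ be the closure in $\PP^r$ of a special subvariety of dimension
$m\geq1$. Let $V\subset Y\times\mathbb A^k$ be closed, irreducible and dominant over
$Y$, with $P_t(y)=0$ for all $(y,t)$ in $V$. Suppose that the closure of $V$ in
$\PP^r\times(\PP^1)^k$ has slope less than $\varepsilon$. Then $P_t$ vanishes
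identically on $Y$ for all $(y,t)$ in $V$.
\end{theorem}

We give each prime divisor of the normalization of $Y$ a weight equal to its degree
divided by $\deg Y$. With these weights $F=\CC(Y)$ satisfies the product formula. Let
$\hgt$ be the resulting absolute Weil height on projective spaces over $\overline F$.

\begin{proof}
Let $\varepsilon=\varepsilon_0/k$, with $\varepsilon_0$ as in Proposition~\ref{gon}
below. Let $e=\dim V-m$, and let $\overline V$ be the closure of $V$. Suppose that the
conclusion fails. Then the boundary of $V$ and the points $(y,t)$ with $P_t|_Y=0$
together form a proper closed subset $V_0$ of $\overline V$.

The linear system $|\cM|$ has no base points. So $e$ general members of it cut out on
$\overline V$ an effective cycle of dimension $m$ with no component in $V_0$. As
$s(\overline V)<\varepsilon$, one of its components $V'$ satisfies
\[
\cM\cL^{m-1}\cdot V'<\varepsilon\,\cL^m\cdot V'.
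\]
In particular $V'$ is generically finite over $Y$. Its generic point gives a vector
$t\in\overline F{}^k$ with
\[
\sum_i\hgt(t_i)=\frac{\cM\cL^{m-1}\cdot V'}{\cL^m\cdot V'}<\varepsilon.
\]

Let $U\subset\overline F{}^k$ be the span of the conjugates of $t$ over $F$. It is
defined over $F$. It has a basis consisting of at most $k$ conjugates of $t$, so its
Pl\"ucker point has height less than $\varepsilon_0$. By Proposition~\ref{gon} the
ratios of its Pl\"ucker coordinates are constant. So $U$ is spanned by vectors $u$ in
$\CC^k$. The condition that $P_u$ vanishes at the generic point of $Y$ is linear in
$u$, is defined over $F$, and holds for $t$. Hence it holds on $U$. Therefore $t$ is an
$\overline F$-linear combination of vectors $u\in\CC^k$ with $P_u|_Y=0$. This means
that $V'\subset V_0$, a contradiction.
\end{proof}

\begin{proposition}\label{gon}
There is $\varepsilon_0>0$, depending only on $S$, such that
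$\hgt(f)\geq\varepsilon_0$ for every $Y$ as above and every non-constant $f\in\CC(Y)$.
\end{proposition}

\begin{proof}
We use the method of Hersch \cite{Her} and of Bourguignon, Li and Yau \cite{BLY}. The
special subvariety $Y\cap S$ is the image under a finite map of a manifold
$Y'=\Gamma'\backslash X'$. Here $X'\subset X$ is the symmetric space of a product of
simply connected, almost $\QQ$-simple groups that are non-compact over $\RR$, and
$\Gamma'$ is a product of neat congruence subgroups of these. We give $Y'$ the metric
induced by $\omega$. There are only finitely many possibilities for the real groups and
for the metric on $X'$.

Clozel's property $(\tau)$ \cite{Clo}, in the uniform form of \cite[Thm.~4.1]{EMMV},
says that the representation of such a real group on the $L^2$-functions of mean zero
on a congruence quotient has a spectral gap that is independent of the $\QQ$-form and
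of the level. So there is $c_4>0$, depending only on $S$, such that
\[
\int_{Y'}|\nabla u|^2\,\omega^m\geq c_4\int_{Y'}u^2\,\omega^m
\]
for all real functions $u$ of mean zero in the Sobolev space $W^{1,2}(Y')$.

Let $\omega_{\rm FS}$ be the Fubini--Study form of mass $1$ on $\PP^1(\CC)$.
Integrating the volumes of the fibres of $f$ and using Section~\ref{sdeg}, we get
\[
\hgt(f)=\int_{Y'}f^*\omega_{\rm FS}\wedge\omega^{m-1}\Big/\int_{Y'}\omega^m.
\]
Identify $\PP^1(\CC)$ with the unit sphere in $\RR^3$. The measure $f_*\omega^m$ has no
atoms. By Hersch's lemma, we can compose $f$ with a M\"obius transformation so that
this measure has its centre of mass at the origin. This does not change $\hgt(f)$. The
three coordinates $u_1,u_2,u_3$ of $f$ then have mean zero, and $\sum u_i^2=1$. As $f$
is meromorphic, $\sum|\nabla u_i|^2\omega^m$ equals
$f^*\omega_{\rm FS}\wedge\omega^{m-1}$ times a constant that depends only on $m$. The
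$u_i$ are bounded, are smooth outside an analytic set of codimension at least two, and
have finite energy. So they are in $W^{1,2}(Y')$. We add the three inequalities for the
$u_i$.
\end{proof}

\section{Proof of the main result}\label{sproof}

We first put Sections~\ref{shull}--\ref{sgon} together.

\begin{theorem}\label{key}
Let $x$ be an admissible sequence of special points with
$\lambda=\lambda(x)\to\infty$ and with a hull $Y$. Let $P$ be a sequence of non-zero
forms of degree $\delta$ over $\Qbar$ with $P(x)=0$ and $h(P)=o(\lambda)$. Then, for
large $n$, $P$ vanishes on $Y^0$, which is a special subvariety of positive dimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmA}, $Y^0$ is special. It suffices to prove the vanishing along a
subsequence of any given subsequence. Scale $P$ so that one coefficient is $1$, and
write $P=P_t$. Then $h(t_i)=o(\lambda)$ for all $i$. We may assume that $(x,t)$ has a
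hull $V$. By \eqref{hull}, the equation $\sum t_iP_i=0$ holds on $V$. The geometric
component $V^0$ of $V$ through $(x,t)$ maps onto the closure of $Y^0$. It has the same
slope as $V$, since all the geometric components are conjugate. By Theorem~\ref{thmB}
this slope tends to $0$, so Theorem~\ref{thmC} applies to $V^0$.
\end{proof}

\subsection{Families of special subvarieties}
The next lemma is a form of Scanlon's automatic uniformity \cite{Sca}. Heights play no
part in it.

\begin{lemma}\label{unif}
Let $Z_n\subset S$ be defined by forms of degree $\delta$, and let $W_n$ be a maximal
special subvariety of $Z_n$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item The union of the maximal special subvarieties of $Z_n$ has bounded degree.
\item There are connected Shimura varieties $S_1$ and $S_2$ (possibly points), a finite
morphism of Shimura varieties $\varphi\colon S_1\times S_2\to S$, and special points
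$z_n$ of $S_2$, such that $W_n=\varphi(S_1\times\{z_n\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the number of monomials of degree $\delta$. For $u\in S^k$, let $Z(u)$ be
the set of common zeros in $S$ of the forms of degree $\delta$ that vanish at all $k$
entries of $u$. By linear algebra there is a $k$-tuple $u_n$ of special points of $Z_n$
such that $Z(u_n)$ contains all special points of $Z_n$. Clearly $Z(u_n)\subset Z_n$.

After passing to a subsequence, the $u_n$ lie in a closed irreducible $U\subset S^k$,
each proper closed subset of which contains $u_n$ for only finitely many $n$. Let $U^0$
be the open subset where the entries of $u$ impose the largest number of conditions on
the forms. Then $\{(u,y):y\in Z(u)\}$ is closed in $U^0\times S$. By Theorem~\ref{AO}
its closure in $S^{k+1}$ has finitely many maximal special subvarieties $B_i$. For
large $n$ we have $u_n\in U^0$. The fibres of the $B_i$ over $u_n$ then lie in $Z_n$
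and contain all its special points.

Each $B_i$ is the image under a finite morphism of a product of connected Shimura
varieties with $\QQ$-simple adjoint groups. Let $S_1$ be the product of the factors on
which the map to $S^k$ is constant. That map is finite on the product of the other
factors. Let $S_2$ be the product of those other factors on which the last projection
to $S$ is not constant. The last projection gives a finite morphism
$\varphi\colon S_1\times S_2\to S$. The fibre of $B_i$ over $u_n$ is a union of a
bounded number of sets $\varphi(S_1\times\{z\})$ with $z$ special. These are special
subvarieties of bounded degree, and the maximal special subvarieties of $Z_n$ are among
them.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{send}
Let $Z_n$ be of type $(\delta,H_n)$, and let $W_n$ be a maximal special subvariety of
$Z_n$. If (R) is not assumed, we suppose that $W_n$ contains a special point whose
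Mumford--Tate group splits over $L_0$. It suffices to find, along a subsequence,
special points $x_n\in W_n$ with $\lambda(x_n)+h(x_n)=O(H_n)$. Multiplying the
equations by monomials and discarding the dependent ones, we may assume that $Z_n$ is
defined by a bounded number of forms of degree exactly $\delta$ and of height at most
$H_n$. We apply Lemma~\ref{unif}.

Consider the set of $y\in S_1$ such that $\varphi(y,z_n)$ lies on a maximal special
subvariety of $Z_n$ other than $W_n$. It is a proper closed subset of bounded degree,
so it lies in a hypersurface section of $S_1$ of bounded degree. The special points are
Zariski dense in $S_1$, so there is a finite set of them that lies in no such section.
Hence, along a subsequence, there is a fixed special point $y$ such that $W_n$ is the
only maximal special subvariety of $Z_n$ that contains
\[
x_n=\varphi(y,z_n).
\]

The sequence $x_n$ is admissible. This is clear under (R). Otherwise, the
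Mumford--Tate group of $z_n$ in the adjoint group of $S_2$ splits over $L_0$. So that
of $x_n$ splits over the compositum of $L_0$, the splitting field attached to $y$, and
the splitting field of the centre of the generic Mumford--Tate group of the image of
$\varphi$. By Proposition~\ref{cm} we have $h(x_n)\ll\lambda(x_n)$. It remains to show
that $\lambda(x_n)/H_n$ is bounded.

Suppose that it is not. Along a subsequence, it tends to infinity and $x_n$ has a hull
$Y_n$. Theorem~\ref{key}, applied to each equation of $Z_n$, shows that $Y_n^0$ is a
special subvariety of $Z_n$. It contains $x_n$, so it lies in $W_n$. Cutting $Y_n$ with
a general linear space over $\QQ$, we find a point of $Y_n^0$ of degree at most
$\deg Y_n$. This point is of the form $\varphi(y',z_n)$. As $\varphi$ is finite and
defined over a fixed number field,
\[
\deg x_n\ll\deg z_n\ll\deg Y_n=e^{o(\lambda(x_n))}.
\]
This is absurd, and the theorem is proved. \qed

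\subsection{Proofs of the corollaries}
For Corollary~\ref{cor1}, the reductions of Section~\ref{strategy} apply. Suppose that
there are infinitely many distinct $W_n$, and run the argument of Section~\ref{send}
with $H_n=H$. Along a subsequence the points $x_n=\varphi(y,z_n)$ have bounded degree
and bounded height. So they are finite in number. Then so are the $z_n$ and the $W_n$,
a contradiction.

For Corollary~\ref{cor2}, the fibres $V_t\subset S$ over the given points $t$ are all
of one type $(\delta,H)$. By Corollary~\ref{cor1} there is one special subvariety $W$
such that $x\in W\subset V_t$ for a Zariski dense subset of the given points $(x,t)$.
Let $V'$ be the closure of the corresponding set of $t$. Then $V\subset W\times V'$ by
density, and $W\times V'\subset V$ because $V$ is closed.

For Corollary~\ref{cor3}, we lift $f$ to a connected component $S^0$ of $S$ and write
it as a quotient $P/Q$ of forms of the same degree. Suppose that the corollary is
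false. Then there are special points $x_n\in S^0$, finitely many in each proper closed
subset, with $h(f(x_n))\leq n^{-1}\log D_{x_n}$. By Proposition~\ref{cm} and
Northcott's theorem, $\lambda(x_n)\to\infty$ and $h(f(x_n))=o(\lambda(x_n))$. Let $Z_n$
be the zero set of $P-f(x_n)Q$. By Theorem~\ref{key}, along a subsequence $x_n$ lies on
a maximal special subvariety $W_n$ of $Z_n$ with $0<\dim W_n<\dim S$. By
Lemma~\ref{unif}, infinitely many $x_n$ lie in the image of one
$\varphi\colon S_1\times S_2\to S^0$ with $0<\dim S_1<\dim S$. As $G^{\rm ad}$ is
simple, this image is a proper closed subset of $S^0$. This contradicts the choice of
the $x_n$. \qed

\begin{thebibliography}{99}

\bibitem{Abr} D.~Abramovich, A linear lower bound on the gonality of modular curves,
\emph{Internat. Math. Res. Notices} (1996), no.~20.

\bibitem{And} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the
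theorem of the fixed part, \emph{Compositio Math.} \textbf{82} (1992).

\bibitem{AGHM} F.~Andreatta, E.~Goren, B.~Howard and K.~Madapusi Pera, Faltings heights
of abelian varieties with complex multiplication, \emph{Ann. of Math.} \textbf{187}
(2018).

\bibitem{BMZ} Yu.~Bilu, D.~Masser and U.~Zannier, An effective ``theorem of Andr\'e''
for CM-points on a plane curve, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{154}
(2013).

\bibitem{Bin} G.~Binyamini, Point counting for foliations over number fields,
\emph{Forum Math. Pi} \textbf{10} (2022).

\bibitem{BoPi} E.~Bombieri and J.~Pila, The number of integral points on arcs and
ovals, \emph{Duke Math. J.} \textbf{59} (1989).

\bibitem{BLY} J.-P.~Bourguignon, P.~Li and S.-T.~Yau, Upper bound for the first
eigenvalue of algebraic submanifolds, \emph{Comment. Math. Helv.} \textbf{69} (1994).

\bibitem{BS} R.~Br\"oker and P.~Stevenhagen, Constructing elliptic curves of prime
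order, \emph{Contemp. Math.} \textbf{463} (2008).

\bibitem{BP} A.~Buium and B.~Poonen, Independence of points on elliptic curves arising
from special points on modular and Shimura curves, I, \emph{Duke Math. J.}
\textbf{147} (2009).

\bibitem{Clo} L.~Clozel, D\'emonstration de la conjecture $\tau$, \emph{Invent. Math.}
\textbf{151} (2003).

\bibitem{Col} P.~Colmez, Sur la hauteur de Faltings des vari\'et\'es ab\'eliennes \`a
multiplication complexe, \emph{Compositio Math.} \textbf{111} (1998).

\bibitem{Del} P.~Deligne, Travaux de Shimura, \emph{S\'eminaire Bourbaki}, exp.~389
(1971).

\bibitem{EY} B.~Edixhoven and A.~Yafaev, Subvarieties of Shimura varieties,
\emph{Ann. of Math.} \textbf{157} (2003).

\bibitem{EMMV} M.~Einsiedler, G.~Margulis, A.~Mohammadi and A.~Venkatesh, Effective
equidistribution and property $(\tau)$, \emph{J. Amer. Math. Soc.} \textbf{33} (2020).

\bibitem{Fal} G.~Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
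Zahlk\"orpern, \emph{Invent. Math.} \textbf{73} (1983).

\bibitem{HB} D.~R.~Heath-Brown, The density of rational points on curves and surfaces,
\emph{Ann. of Math.} \textbf{155} (2002).

\bibitem{Her} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} \textbf{270} (1970).

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math.
Soc., 2004.

\bibitem{KY} B.~Klingler and A.~Yafaev, The Andr\'e--Oort conjecture,
\emph{Ann. of Math.} \textbf{180} (2014).

\bibitem{Kuh} L.~K\"uhne, An effective result of Andr\'e--Oort type,
\emph{Ann. of Math.} \textbf{176} (2012).

\bibitem{LO} J.~Lagarias and A.~Odlyzko, Effective versions of the Chebotarev density
theorem, in \emph{Algebraic Number Fields}, Academic Press, 1977.

\bibitem{Liu} B.~Liu, Zero-free half-planes for Hecke $L$-functions over number fields
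and Quasi-Riemann Hypothesis, preprint, arXiv:2610.26835.

\bibitem{Mocz} L.~Mocz, A new Northcott property for Faltings height, preprint, 2017.

\bibitem{Mum} D.~Mumford, Hirzebruch's proportionality theorem in the non-compact case,
\emph{Invent. Math.} \textbf{42} (1977).

\bibitem{Oort} F.~Oort, Which abelian surfaces are products of elliptic curves?,
\emph{Math. Ann.} \textbf{214} (1975).

\bibitem{OAI1} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane
$\Re s>7/8$, preprint, September 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, Effective Zilber--Pink for mixed Shimura varieties, preprint,
December 2026 (as cited in arXiv:2612.22702).

\bibitem{Pila} J.~Pila, O-minimality and the Andr\'e--Oort conjecture for $\CC^n$,
\emph{Ann. of Math.} \textbf{173} (2011).

\bibitem{PST} J.~Pila, A.~Shankar and J.~Tsimerman, Canonical heights on Shimura
varieties and the Andr\'e--Oort conjecture, with an appendix by H.~Esnault and
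M.~Groechenig, arXiv:2109.08788.

\bibitem{Sal} P.~Salberger, Counting rational points on projective varieties,
\emph{Proc. London Math. Soc.} \textbf{126} (2023).

\bibitem{Sca} T.~Scanlon, Automatic uniformity, \emph{Internat. Math. Res. Notices}
(2004), no.~62.

\bibitem{Tsi} J.~Tsimerman, The Andr\'e--Oort conjecture for $\mathcal A_g$,
\emph{Ann. of Math.} \textbf{187} (2018).

\bibitem{UY} E.~Ullmo and A.~Yafaev, Galois orbits and equidistribution of special
subvarieties: towards the Andr\'e--Oort conjecture, \emph{Ann. of Math.} \textbf{180}
(2014).

\bibitem{YZ} X.~Yuan and S.-W.~Zhang, On the averaged Colmez conjecture,
\emph{Ann. of Math.} \textbf{187} (2018).

\end{thebibliography}
\end{document}
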